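\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Proof{\noindent{\it Proof -- }}
\def\qed{\hfill\vrule height 3pt depth 2pt width 2mm\bigskip}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\AW{\operatorname{AW}}
\def\qbin#1#2{{\begin{bmatrix} #1 \\ #2\end{bmatrix}}_q}

\title[Free infinite divisibility and $q$-Meixner laws]
{Free infinite divisibility, $q$-Meixner laws, and Askey-Wilson densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $q$-Poisson laws and which symmetric $q$-Meixner laws are
freely infinitely divisible. In each family, the answer is a half-line of
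parameters. Its endpoint is characterized by a real critical point of the
continued Cauchy transform, and is an explicit rational function of $q$ when
$q$ is small. The proofs compare the zeros and the poles of the Askey-Wilson
density. They also give: the free infinite divisibility of a four-parameter
family of Askey-Wilson laws; the complete answer for the continuous
$q$-ultraspherical laws; Hankel inequalities for the free cumulants of the
partition function of the partially asymmetric exclusion process (PASEP).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A probability law is \emph{freely infinitely divisible} (FID) if it has roots
of all orders for Voiculescu's free convolution. Like their classical
counterparts, these laws are described by a L\'evy-Khintchine
formula~\cite{Voi,BV}, and the two classes are in bijection~\cite{BP}. This
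bijection sends the Gaussian to the semicircle and the Poisson law to the
Marchenko-Pastur law. It does not tell us whether a given classical law is
itself FID.

The first striking answer came from Belinschi, Bo\.zejko, Lehner and
Speicher~\cite{BBLS}, who proved that the Gaussian is FID. In combinatorial
terms, the numbers $1,1,4,27,248,\dots$ of connected matchings are the even
moments of a positive measure. Anshelevich, Belinschi, Bo\.zejko and
Lehner~\cite{ABBL} showed that this remains true when crossings are weighted
by $q\in[0,1]$, that is, for the $q$-Gaussian laws. Ultraspherical laws were
then treated by Arizmendi and Belinschi~\cite{AB}, and Hasebe~\cite{Ha}
obtained many beta and gamma laws, among them all those whose shape parameters
are at least $3/2$.

The $q$-Gaussians are the simplest of the \emph{$q$-Meixner laws}~\cite{BW},
whose monic orthogonal polynomials satisfy
\begin{equation}\label{meixner}
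xP_n=P_{n+1}+\theta[n]\,P_n+[n]\bigl(1+\tau[n-1]\bigr)P_{n-1},
\end{equation}
where $[n]=1+q+\dots+q^{n-1}$. The problem is to locate the FID members of
this family. At $q=0$, they are those with $\tau\ge0$~\cite{SY}. At $q=1$,
besides the Gaussian and gamma cases, Bo\.zejko and Hasebe~\cite{BH} obtained
the symmetric laws with $\tau\ge1$. For $0<q<1$, the only members that we know
to have been proved FID are the $q$-Gaussians $\theta=\tau=0$.

We solve this problem, for all $0<q<1$, along the two lines through the
$q$-Gaussian. The line $\tau=0$ consists of the $q$-Poisson
laws\footnote{Several laws bear this name. Ours is the one whose moments count
set partitions by blocks and crossings~\cite{An}.}, of intensity
$\lambda=\theta^{-2}$. The line $\theta=0$ consists of the symmetric laws. We
show that these laws are FID exactly when $\lambda\ge\lambda_c(q)$,
respectively $\tau\ge\tau_c(q)$ (Theorems~\ref{thmPoisson}
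and~\ref{thmMeixner}). Both thresholds are characterized by the vanishing of
an explicit function on an interval, and
\begin{equation}
\lambda_c(q)=\frac1{q(1-q)}\quad\Bigl(q\le\frac1{11}\Bigr),
\qquad
\tau_c(q)=-\frac{q(1-q)}{1+q}\quad\Bigl(q\le\frac13\Bigr).
\end{equation}
Thus $\lambda_c(q)$ tends to infinity as $q\to0$, although at $q=0$ every
intensity gives an FID law. Off these two lines, we obtain sufficient
conditions but no classification.

The natural setting for the proofs is the larger family of Askey-Wilson laws.
Their densities are infinite products, with explicit zeros and poles. Moving
away from the support along the real axis, one can ask whether the poles ever
outnumber the zeros. If they never do, the law is FID
(Theorem~\ref{thmAW}). In the two families above, only the first pole on each
side can break this ballot condition, and its effect is decided on the real
axis alone.

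Two of our tools come from earlier work. The reduction to a univalent
continuation of the inverse Cauchy transform was used in~\cite{BBLS,ABBL} and
formalized by Arizmendi and Hasebe~\cite{AH}. Controlling this continuation by
the sign of the real part of the continued density is Hasebe's
method~\cite{Ha}. To these we add an approximation by rational functions,
which reduces univalence to a count of poles, and a monotonicity property
which produces the thresholds.

In the last section before the appendix, we apply these results to the PASEP
and to permutation tableaux, whose partition functions are Askey-Wilson
moments~\cite{USW,CW2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and background}

\subsection{Cauchy transforms and free cumulants}

The open upper and lower half-planes are denoted by $\C^+$ and $\C^-$. Let
$\mu$ be a compactly supported probability measure on $\R$. Its Cauchy
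transform $G(z)=\int (z-x)^{-1}d\mu(x)$ exchanges $\C^+$ and $\C^-$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\Im\bigl(1/G(z)\bigr)\ge\Im z\qquad(z\in\C^+).
\end{equation}
Near infinity, $G$ has an inverse $K(u)=1/u+\sum_{n\ge1}\kappa_nu^{n-1}$,
whose coefficients are the \emph{free cumulants} of $\mu$.

\begin{theorem}[\cite{Voi,BV}, {\cite[Lecture 13]{NS}}]\label{thmBV}
The following are equivalent:\\
(i) $\mu$ is FID;\\
(ii) $K$ extends holomorphically to $\C^-$, where $\Im(K(u)-1/u)\le0$;\\
(iii) all the matrices $(\kappa_{i+j+2})_{0\le i,j\le n}$ are positive
semidefinite.
\end{theorem}

The class of FID laws is stable under affine changes of variable and under
weak limits~\cite{BNT}.

\subsection{Askey-Wilson laws}

Let $0\le q<1$. We use the usual $q$-shifted factorials~\cite{GR}, and set
\begin{equation}
\ell_s(x)=1-sx+s^2,\qquad m_s(x)=(1+s)^2-sx^2,
\end{equation}
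so that $m_{s^2}=\ell_s\ell_{-s}$. For real $s$ with $0<|s|<1$, the zero
$s+1/s$ of $\ell_s$ lies outside $[-2,2]$, and moves away from this interval
as $|s|$ decreases. For $-1<s<0$, the two zeros of $m_s$ are purely imaginary.

Let $a,b,c,d$ have modulus less than $1$, and be real or occur in conjugate
pairs. The \emph{Askey-Wilson law}~\cite{AW} $\AW(a,b,c,d)$ has density
$\sqrt{4-x^2}\,R(x)$ on $[-2,2]$, where
\begin{equation}\label{density}
R={\rm const}\cdot\prod_{k\ge1}m_{q^k}\ \prod_{k\ge0}
\frac1{\ell_{aq^k}\,\ell_{bq^k}\,\ell_{cq^k}\,\ell_{dq^k}}.
\end{equation}
Both products converge locally uniformly on $\C$. For $c=d=0$, the orthogonal
polynomials are those of Al-Salam and Chihara:
\begin{equation}\label{ASC}
xP_n=P_{n+1}+(a+b)q^nP_n+(1-q^n)(1-abq^{n-1})P_{n-1}.
\end{equation}

\subsection{Two specializations}

Let $\pi_a$ be the law defined by~(\ref{ASC}) with $b=0$, for any $a\ge0$. The
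\emph{$q$-Poisson law} of intensity $\lambda>0$ has recurrence coefficients
$\lambda+[n]$ and $\lambda[n]$. It is an affine image of $\pi_a$, with
\begin{equation}\label{lambda}
\lambda=\frac1{(1-q)a^2}.
\end{equation}

Let $\sigma_A$ be the law defined by~(\ref{ASC}) with $b=-a$ and $A=a^2>-1$.
Up to a dilation, it is the law of~(\ref{meixner}) with $\theta=0$ and
\begin{equation}\label{tau}
\tau=-\frac{(1-q)A}{1+A}.
\end{equation}
The range $\tau\ge0$ corresponds to $-1<A\le0$. The $q$-Gaussian is
$\pi_0=\sigma_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The continued Cauchy transform}

In this section, $R$ is a meromorphic function on $\C$, real on $\R$, finite
and positive on $[-2,2]$. We normalize it so that
$\rho(x)=\sqrt{4-x^2}\,R(x)$ is the density of a probability measure $\mu$ on
$[-2,2]$.

\subsection{The function $g$}

We shall always write $z=w+1/w$. This maps the lower half of the unit disc
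onto $\C^+$, the lower half of the unit circle onto $(-2,2)$, and the rest of
$\C^-$ onto $\C^-$. For $|w|<1$, set
\begin{equation}
g(w)=G(z)=\int\frac{w}{\ell_w(x)}\,d\mu(x).
\end{equation}

\begin{lemma}\label{lemg}
The function $g$ is meromorphic on $\C$, real on $\R$, holomorphic on the
closed unit disc, and satisfies
\begin{equation}\label{reflect}
g(w)=g(1/w)+2\pi(w-1/w)R(z).
\end{equation}
Moreover, $g'>0$ on $[-1,1]$, and $g$ is rational if $R$ is.
\end{lemma}

\Proof
For the semicircle law $R=1/2\pi$, one has $g(w)=w$. Hence in general
\begin{equation}
g(w)=2\pi wR(z)-\int_{-2}^2\frac{R(z)-R(x)}{z-x}\sqrt{4-x^2}\,dx .
\end{equation}
The integral is a holomorphic function of $z$ near $[-2,2]$. This continues
$g$ across the unit circle and proves~(\ref{reflect}), which in turn continues
$g$ to $\C$, and to the Riemann sphere if $R$ is rational. We have $g'(0)=1$.
For $0<|w|<1$ real, $G'(z)$ and $dz/dw$ are both negative. Finally,
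differentiating~(\ref{reflect}) gives $g'(\pm1)=2\pi R(\pm2)$.
\qed

Let $\Omega$ be the connected component of $g^{-1}(\C^-)$ containing the lower
half of the unit disc. Since $g$ is real on $\R$, we have
$\Omega\subset\C^-$.

\subsection{Injectivity}

The next two lemmas hold for any compactly supported law whose function $g$
extends meromorphically to $\C$, with or without atoms. The second half of the
first one is the criterion of~\cite{AH}.

\begin{lemma}\label{leminj}
If $\mu$ is FID, then $g$ is injective on $\Omega$. If $g$ maps $\Omega$
bijectively onto $\C^-$, then $\mu$ is FID.
\end{lemma}

\Proof
If $\mu$ is FID, the identity $K(g(w))=w+1/w$ propagates from small $w$ to all
of $\Omega$, and $w+1/w$ is injective on $\C^-$.

Conversely, let $w(u)$ be the inverse bijection. Then $K(u)=w(u)+1/w(u)$ is a
holomorphic extension of $K$ to $\C^-$. If $|w(u)|<1$, then $K(u)\in\C^+$ and
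$u=G(K(u))$, so that $\Im K(u)\le\Im(1/u)$ by~(\ref{CS}). Otherwise,
$\Im K(u)\le0<\Im(1/u)$.
\qed

\begin{lemma}\label{lemJ}
Let $J$ be a real interval containing $0$, on which $g$ has only simple poles
and $g'$ has no zero. If $g$ takes the same value, finite or not, at two
points of $J$, then $\mu$ is not FID.
\end{lemma}

\Proof
At each point of $J$, one of $g$ and $-1/g$ is a real local coordinate. Its
derivative is positive, because $g'(0)=1$ and $J$ is connected. So $g$ maps a
small lower half-disc at $x\in J$ into $\C^-$, and the image contains all the
points of $\C^-$ close to $g(x)$. These half-discs have a connected union,
which lies in $\Omega$. Two disjoint ones have overlapping images, and
Lemma~\ref{leminj} applies.
\qed

{\footnotesize
For example, $2\pi R=(1+s)/m_s$ gives $g(w)=w/(1-sw^2)$. If $0<s<1$, the two
real poles show that $\mu$ is not FID. If $-1<s<0$, then $\Omega$ is the lower
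half-disc of radius $|s|^{-1/2}$, the map is bijective, and $\mu$ is FID.
\par}

\subsection{The phase of the density}

Suppose now that $R$ is rational. Then $g$ is a rational map, so that
$g:\Omega\to\C^-$ is proper. It therefore takes each value the same number
$N\ge1$ of times, with multiplicities. By Lemma~\ref{leminj}, $\mu$ is FID if
$N=1$. We shall compute $N$ from the equation
\begin{equation}\label{eqT}
g(w)=-iT,\qquad w\in\Omega,\qquad T\to+\infty .
\end{equation}
Its solutions lie outside the unit disc, and approach the poles of $g$ on the
Riemann sphere. These come from the poles of $R$, and possibly from infinity.

For $w\in\C^-$ with $|w|>1$, Equation~(\ref{reflect}) reads
\begin{equation}
g(w)=G(z)-2\pi i\rho(z),\qquad \rho(z)=\sqrt{4-z^2}\,R(z),
\end{equation}
with the principal square root. Here $G(z)$ is bounded and $\Im G(z)>0$.
Hence $\Re\rho(z)>0$ whenever $w\in\Omega$.

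Assume first that the zeros and poles of $R$ are real. Let $\Theta$ be the
continuous argument of $\rho$ on $\C^-\cup(-2,2)$ which vanishes on $(-2,2)$.
A point of $\Omega$ with $|w|>1$ can be joined to the unit circle by a path in
$\Omega$ which stays outside the unit disc. Along this path $\Re\rho>0$, so
\begin{equation}\label{phase}
|\Theta(z)|<\pi/2\qquad(w\in\Omega,\ |w|>1).
\end{equation}
As $\rho(z)=T/2\pi+O(1)$ at the solutions of~(\ref{eqT}), we conclude that
$\Theta\to0$ at these solutions.

\begin{lemma}\label{lemone}
Let $w_*$ be a pole of $g$, possibly infinite. Suppose that $\Theta$ is a
continuous argument of $\rho$ on a half-disc or a slit disc $V$ centered at
$w_*$. For large $T$, the equation $g=-iT$ has at most one solution near $w_*$
in $V$ with $|\Theta|<\pi/2$, and this solution is simple.
\end{lemma}

\Proof
Let $t$ be the local coordinate $w-w_*$, or $1/w$, and let $p$ be the order of
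the pole. It is also the order of the pole of $\rho$, so that
$\Theta={\rm const}-p\arg t+o(1)$ on $V$. The equation has $p$ solutions near
$w_*$. They are simple, and the quotient of the coordinates of two of them
tends to a $p$-th root of unity other than $1$. So the values of $\Theta$ at
two solutions in $V$ differ by at least $2\pi-o(1)$.
\qed

\subsection{A ballot condition}

For real $v$ with $|v|>2$, let $n(v)$ be the number of zeros minus the number
of poles of $R$ between $0$ and $v$, with multiplicities and including $v$.
Let $w_v$ be the solution of $w+1/w=v$ with $|w|>1$.

\begin{proposition}\label{propreal}
Let $R$ be rational, with only real zeros and poles. Suppose that each pole
$v$ satisfies one of the following:\\
(a) $n(v)\ge0$;\\
(b) $v$ is simple, there is no other pole between $0$ and $v$, and
$g'(w_0)<0$ for some $w_0$ between $0$ and $w_v$.\\
Then $\mu$ is FID.
\end{proposition}

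\Proof
By Lemma~\ref{lemone} and~(\ref{phase}), at most one solution of~(\ref{eqT})
tends to infinity. It remains to see that none approaches a pole $w_v$. By
symmetry, assume $v>2$.

In case (a), write $R$ as a positive constant times a quotient of factors
$u-z$ and $u+z$, with $u>2$, and let $z\to v$ in $\C^-$. The argument of
$\sqrt{4-z^2}$ tends to $\pi/2$, and those of the factors $u+z$ tend to $0$.
The argument of $u-z$ lies in $(0,\pi)$. It tends to $\pi$ if $u<v$, and to
$0$ if $u>v$. Hence $\liminf\Theta\ge\pi/2+\pi n(v)\ge\pi/2$, whereas
$\Theta\to0$ at the solutions.

In case (b), $1/g$ is a real local coordinate at $w_v$, so $\Im g$ has a
constant sign on a small lower half-disc $V$ at $w_v$. If $V$ contains a
solution, then $V\subset\Omega$, and $0$ can be joined to $w_v$ by a simple
arc in $\Omega$. This arc and the segment $[0,w_v]$ bound a domain
$B\subset\C^-$, free of poles. At every boundary point of $B$, including
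$w_v$, we have $\limsup\Im g\le0$. By the maximum principle, $\Im g\le0$ on
$B$. But for small $\epsilon>0$, the point $w_0-i\epsilon$ is in $B$, and
$\Im g(w_0-i\epsilon)=-\epsilon g'(w_0)+O(\epsilon^2)>0$. This is a
contradiction.
\qed

{\footnotesize
For example, $2\pi R=1+x/3$ gives $g(w)=w+w^2/3$. The domain $\Omega$ is the
quadrant $\Re w>-3/2$ of $\C^-$, and its only pole is at infinity.
\par}

\subsection{Imaginary poles}

For even densities, the role of infinity can be taken by a pole on the
imaginary axis.

\begin{proposition}\label{propimag}
Let $R(x)=R_0(x)/\prod_{j=1}^r(x^2+y_j^2)$, with $r\ge1$ and
$0<y_1\le\dots\le y_r$. Suppose that $R_0$ is even and rational, with only
real zeros and poles, and that all its poles satisfy (a). Then $\mu$ is FID.
\end{proposition}

\Proof
By (a), $R_0$ is a positive constant times a product of factors $u^2-z^2$ and
$(u^2-z^2)/(v^2-z^2)$, with $2<u\le v$. Let $L=\{-iy\,|\,y\ge y_1\}$. On
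$\C^-\setminus L$, define $\Theta$ as the sum of the principal arguments of
these factors, of the $1/(z^2+y_j^2)$, and of $\sqrt{4-z^2}$. This is a
continuous argument of $\rho$, which vanishes on $(-2,2)$ and is odd under
$z\mapsto-\bar z$.

In the quadrant $\Re z>0$ of $\C^-$, we have $-z^2\in\C^+$. All these
arguments are then nonnegative, so that
\begin{equation}
\Theta(z)\ge\arg\sqrt{4-z^2}-\arg(z^2+y_1^2).
\end{equation}
The right-hand side has lower limit at least $\pi/2$ at any real point $v>2$,
and at least $\pi$ at any point of $L$ other than $-iy_1$. For large
$z=|z|e^{-i\varphi}$, it is equal to $(\pi/2-\varphi)+2\varphi+o(1)$,
uniformly in $\varphi$.

Consider a path in $\Omega$ which starts on the unit circle and stays outside
the unit disc. As long as $z$ has not met $L$, we have $|\Theta|<\pi/2$. So
$z$ cannot reach $L\setminus\{-iy_1\}$, and it cannot reach the pole $-iy_1$
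either. Thus~(\ref{phase}) still holds, and $\Theta\to0$ at the solutions
of~(\ref{eqT}). The above estimates show that these solutions can only
approach the pole $z=-iy_1$. By Lemma~\ref{lemone}, $N=1$.
\qed

\subsection{A comparison lemma}

We return to a meromorphic $R$. For $w>1$ and $x=w+1/w$,
Equation~(\ref{reflect}) gives $g(w)=G(x)+2\pi\sqrt{x^2-4}\,R(x)$. So $g'(w)$
has the sign of
\begin{equation}\label{defD}
D_R(x)=2\pi\frac{d}{dx}\Bigl(\sqrt{x^2-4}\,R(x)\Bigr)
-\int_{-2}^2\frac{\sqrt{4-y^2}\,R(y)}{(x-y)^2}\,dy .
\end{equation}
This expression is linear in $R$, so its sign does not depend on the
normalization. The semicircle law shows that $D_1(x)>0$.

\begin{lemma}\label{lemcomp}
Let $x>2$ and $R(x)>0$. Suppose that $0<h(y)\le h(x)$ for $y\in[-2,2]$, and
that $h'(x)>0$. Then $D_{hR}(x)>h(x)D_R(x)$.
\end{lemma}

\Proof
The difference is
\begin{equation}
2\pi h'(x)\sqrt{x^2-4}\,R(x)
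+\int_{-2}^2\bigl(h(x)-h(y)\bigr)\frac{\sqrt{4-y^2}\,R(y)}{(x-y)^2}\,dy .
\end{equation}
\qed

We shall apply this to products $h$ of factors $\ell_s/\ell_t$, or of factors
$m_s/m_t$, with $0\le s<t<1$. Up to its pole, such a factor is a positive
function of $x$, respectively of $x^2$, with positive derivative. Hence the
hypotheses on $h$ hold between $2$ and the first positive pole of $h$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Askey-Wilson laws}

\subsection{Real parameters}

\begin{theorem}\label{thmAW}
The law $\AW(a,b,c,d)$ is FID whenever
\begin{equation}
0\le a\le q^{1/2},\qquad 0\le b\le q,\qquad
-q^{1/2}\le c\le0,\qquad -q\le d\le0.
\end{equation}
\end{theorem}

\Proof
Group the factors of~(\ref{density}) as
\begin{equation}
\prod_{k\ge0}\ \frac{\ell_{q^{k+1/2}}}{\ell_{aq^k}}\cdot
\frac{\ell_{q^{k+1}}}{\ell_{bq^k}}\cdot
\frac{\ell_{-q^{k+1/2}}}{\ell_{cq^k}}\cdot
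\frac{\ell_{-q^{k+1}}}{\ell_{dq^k}}.
\end{equation}
If one of these quotients has a pole, then its zero lies between $0$ and that
pole. So every partial product satisfies condition (a) of
Proposition~\ref{propreal}, and defines an FID law. These laws converge weakly
to $\AW(a,b,c,d)$.
\qed

The case $a=b=c=d=0$ is the theorem of~\cite{ABBL}.

\subsection{Symmetric laws}

For $A=a^2$ and $C=c^2$ in $(-1,1)$, the law $\sigma_{A,C}=\AW(a,-a,c,-c)$
corresponds to
\begin{equation}\label{Rsym}
R={\rm const}\cdot\prod_{k\ge0}\frac{m_{q^{2k+1}}}{m_{Aq^{2k}}}\cdot
\frac{m_{q^{2k+2}}}{m_{Cq^{2k}}}.
\end{equation}
The second part of the next result shows that neither of the constants
$q^{1/2}$ and $q$ can be increased in Theorem~\ref{thmAW}.

\begin{theorem}\label{thmsym}
(i) If $A\le q$ and $C\le q^2$, then $\sigma_{A,C}$ is FID.\\
(ii) If $A\ge q$, $C\ge q^2$, $A\ne C$ and $(A,C)\ne(q,q^2)$, then it is not.
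\end{theorem}

\Proof
(i) If $A,C\ge0$, this follows from Theorem~\ref{thmAW}. Otherwise, the
partial products of~(\ref{Rsym}) satisfy the hypotheses of
Proposition~\ref{propimag}, and we pass to the limit.

(ii) After removing the quotients equal to $1$, we are left with a nonempty
product of factors $m_s/m_t$ with $s<t$. The largest $t$ is $A$ or $C$, and
occurs only once. So the first positive pole $v$ of $R$ is simple.
Lemma~\ref{lemcomp}, applied with $h=R$ to the constant function $1$, gives
$g'>0$ on $(1,w_v)$. Since $g$ is odd, Lemma~\ref{lemJ} applies to
$J=[-w_v,w_v]$, at both ends of which $g$ is infinite.
\qed

The continuous $q$-ultraspherical polynomials of Rogers, with parameter
$r\in(-1,1)$, are orthogonal for $\sigma_{r,rq}$. Hence:

\begin{corollary}\label{corRogers}
The continuous $q$-ultraspherical law of parameter $r$ is FID if and only if
$r\le q$.
\end{corollary}

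\subsection{Beyond the ballot condition}

Let $0<q<1$. In this subsection, $\nu_a$ denotes either $\pi_a$ or
$\sigma_{a^2}$, and $R_a$, $g_a$ are the corresponding functions. For
$q^{1/2}<a<1$, the function $R_a$ is positive on $[-2,v)$, where $v=a+1/a$,
and has a simple pole at $v$. This pole violates condition (a).

\begin{lemma}\label{lemmono}
Let $q^{1/2}\le a'<a<1$ and $1<w<1/a$. If $g_a'(w)\le0$, then
$g_{a'}'(w)<0$.
\end{lemma}

\Proof
Up to a positive constant, $h=R_a/R_{a'}$ is the product over $k\ge0$ of the
$\ell_{a'q^k}/\ell_{aq^k}$ in the first family, and of the
$m_{a'^2q^{2k}}/m_{a^2q^{2k}}$ in the second. Its first positive pole is $v$,
and $R_{a'}>0$ on $[-2,v)$. Apply Lemma~\ref{lemcomp}.
\qed

\begin{proposition}\label{propcrit}
Let $q^{1/2}<a<1$. If $g_a'$ has a zero in $(1,1/a)$, then $\nu_{a'}$ is FID
for all $0\le a'\le a$.
\end{proposition}

\Proof
Theorem~\ref{thmAW} covers $a'\le q^{1/2}$, and $a'=a$ will follow by a weak
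limit. So let $q^{1/2}<a'<a$. By Lemma~\ref{lemmono}, $g'_{a'}(w_0)<0$ for
some $w_0\in(1,1/a')$. Truncate~(\ref{density}) by keeping $k\le2M+1$ in the
first product and $k\le M$ in the second. By~(\ref{defD}), the inequality at
$w_0$ persists for large $M$. So the first positive pole satisfies
condition (b) of Proposition~\ref{propreal}.

For $k\ge1$, the pole coming from $\ell_{a'q^k}$ is the $(k+1)$-th positive
pole. It is preceded by the $2k\ge k+1$ zeros of the $\ell_{q^{j/2}}$ with
$1\le j\le2k$, so it satisfies (a). There is no negative pole in the first
family, and the second one is symmetric. Hence the truncated laws are FID, and
so is their limit.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $q$-Poisson laws and connected set partitions}

\subsection{First examples}

The moments of the $q$-Poisson law enumerate set partitions, with a weight
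$\lambda$ for each block and $q$ for each crossing of two arcs joining
consecutive elements of blocks~\cite{An}. Its free cumulants are the same
sums, restricted to \emph{connected} partitions, those in which no proper
interval is a union of blocks (see~\cite{Le}). We have
$\kappa_2=\kappa_3=\lambda$, and
\begin{equation}
\begin{split}
\kappa_4&=\lambda+q\lambda^2,\\
\kappa_5&=\lambda+(4q+q^2)\lambda^2,\\
\kappa_6&=\lambda+(10q+5q^2+q^3)\lambda^2+(3q^2+q^3)\lambda^3.
\end{split}
\end{equation}

{\footnotesize
For example,
\begin{equation}
\det(\kappa_{i+j+2})_{0\le i,j\le2}
=q^2\lambda^5\bigl(q(2+q)\lambda-1-q\bigr).
\end{equation}
So $\lambda$ must be at least of order $1/2q$ when $q$ is small. The true
threshold will turn out to be about twice as large.
\par}

\subsection{Closed form for $g$}

From now on in this section, $0<q<1$ and $g_a$ refers to $\pi_a$. The case
$a=0$ of the following formula is the series used in~\cite{ABBL}.

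\begin{lemma}\label{lemseries}
For all $a\ge0$, the function $g_a$ is meromorphic on $\C$, and
\begin{equation}\label{series}
g_a(w)=\sum_{k\ge0}\frac{(-1)^kq^{\binom{k+1}2}w^{2k+1}}{(aw;q)_{k+1}}.
\end{equation}
\end{lemma}

\Proof
Define $U_n$ by $1/\ell_w(x)=\sum U_n(x)w^n$. Let $P_n$ be the orthogonal
polynomials of $\pi_a$, and $H_n$ those of $\pi_0$. Rogers' connection
formula~\cite[Section 7.6]{GR} specializes to
\begin{equation}
U_n=\sum_k(-1)^kq^{\binom{k+1}2}\qbin{n-k}{k}H_{n-2k}.
\end{equation}
By~(\ref{ASC}), the series $\sum P_nt^n/(q;q)_n$ is equal to
$(at;q)_\infty\sum H_nt^n/(q;q)_n$. Integrating gives $\int H_n\,d\pi_a=a^n$.
The $q$-binomial theorem now yields~(\ref{series}) for small $w$, and the
series converges locally uniformly away from the points $q^{-k}/a$.
\qed

In particular, $g_a$ is holomorphic for $|w|<1/a$. So for real $w$ with
$0<w<\min(1,1/a)$, the point $w+1/w$ lies to the right of the support of
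$\pi_a$, and $g_a'(w)>0$.

\subsection{The threshold}

We can now prove the converse of Proposition~\ref{propcrit} for this family.

\begin{lemma}\label{lemnot}
Let $a>q^{1/2}$. If $g_a'>0$ on $(0,1/a)$, then $\pi_a$ is not FID. This
applies in particular to all $a\ge1$.
\end{lemma}

\Proof
Set $a'=aq^{1/2}$. Separating the first term of~(\ref{series}), we get
\begin{equation}\label{funct}
g_a(w)=\frac{w}{1-aw}\bigl(1-f(w)\bigr),\qquad
f(w)=q^{1/2}w\,g_{a'}(q^{1/2}w).
\end{equation}
By Euler's identity,
\begin{equation}\label{euler}
1-f(1/a)=\sum_{k\ge0}\frac{(-1)^kq^{\binom{k+1}2}a^{-2k}}{(q;q)_k}
=(q/a^2;q)_\infty>0.
\end{equation}
Thus $1/a$ is a simple pole of $g_a$.

Let $w_2=q^{-1/2}\min(1,1/a')$, so that $1/a<w_2$. For $0<w<w_2$ and
$t=1/(q^{1/2}w)$,
\begin{equation}
f(w)=\int\frac{d\pi_{a'}(x)}{t^2-xt+1}.
\end{equation}
On the support, $x<t+1/t<2t$. The denominator is therefore positive and
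increasing in $t$, whence $f'>0$ on $(0,w_2)$.

We claim that $f$ exceeds $1$ before $w_2$. If $a'\ge1$, then
(\ref{euler}), applied to $a'$, shows that $w_2$ is a pole of $f$. If $a'<1$,
then $q<a'<1$, and the density of $\pi_{a'}$ with respect to $\pi_q$ is
strictly increasing. Hence
\begin{equation}
f(w_2)=\int\frac{d\pi_{a'}(x)}{2-x}>\int\frac{d\pi_q(x)}{2-x}
=g_q(1)=1-(1;q)_\infty=1,
\end{equation}
by~(\ref{series}) and Euler's identity again.

So $f(w_1)=1$ for some $w_1\in(1/a,w_2)$. On $(1/a,w_1]$, the function
$w/(aw-1)$ is positive and decreasing, $1-f\ge0$, and $f'>0$.
By~(\ref{funct}), $g_a'>0$ there. Since $g_a(0)=g_a(w_1)=0$,
Lemma~\ref{lemJ} applies to $J=[0,w_1]$.
\qed

Putting these facts together, we arrive at our first classification.

\begin{theorem}\label{thmPoisson}
Let $0<q<1$. There is a number $\lambda_c(q)$, with
\begin{equation}
\frac1{1-q}<\lambda_c(q)\le\frac1{q(1-q)},
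\end{equation}
such that the $q$-Poisson law of intensity $\lambda$ is FID if and only if
$\lambda\ge\lambda_c(q)$. Strictly between these two bounds, it is FID if and
only if the derivative of~(\ref{series}) has a zero in $(1,1/a)$, where $a$ is
given by~(\ref{lambda}). For $q\le1/11$, one has $\lambda_c(q)=1/(q(1-q))$.
\end{theorem}

\Proof
The law $\pi_a$ is FID for $a\le q^{1/2}$ by Theorem~\ref{thmAW}, and is not
for $a\ge1$ by Lemma~\ref{lemnot}. In between, the criterion follows from
Proposition~\ref{propcrit} and Lemma~\ref{lemnot}.
Proposition~\ref{propcrit} also shows that the $a$ for which $\pi_a$ is FID
form an interval. This interval is closed, hence of the form $[0,a_c]$ with
$q^{1/2}\le a_c<1$.

For the last assertion, let $u_k=q^{k/2}+q^{-k/2}$. Up to positive constants,
$R_{q^{1/2}}$ is the product over $k\ge1$ of the factors
$(u_k+x)(u_{2k}-x)$. If $q\le1/11$, then $u_1\ge12/\sqrt{11}$, so that
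\begin{equation}
u_{2k}-u_k=u_k^2-u_k-2\ge u_1^2-u_1-2\ge2u_1 .
\end{equation}
Each factor is thus positive and increasing on $[-2,u_1]$. For
$q^{1/2}<a<1$, the quotient $R_a/R_{q^{1/2}}$ has a positive derivative on
$[-2,a+1/a)$, and therefore so has $R_a$. Lemma~\ref{lemcomp}, applied with
$h=R_a$ to the constant function $1$, gives $g_a'>0$ on $(1,1/a)$.
\qed

By Theorem~\ref{thmBV}, the Hankel matrices $(\kappa_{i+j+2})$ of the
generating polynomials of connected set partitions are all positive
semidefinite exactly when $\lambda\ge\lambda_c(q)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The symmetric $q$-Meixner laws}

For $\theta=0$, the law of~(\ref{meixner}) has $\kappa_4=q+(1+q)\tau$. So
$\tau\ge-q/(1+q)$ is necessary. Here is the complete answer.

\begin{theorem}\label{thmMeixner}
Let $0<q<1$. There is a number $\tau_c(q)$, with
\begin{equation}
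-\frac{1-q}2<\tau_c(q)\le-\frac{q(1-q)}{1+q},
\end{equation}
such that a symmetric $q$-Meixner law is FID if and only if
$\tau\ge\tau_c(q)$. Strictly between these two bounds, it is FID if and only
if $D_R$ has a zero in $(2,a+1/a)$, where $R$ is given by~(\ref{density}) with
$b=-a$, $c=d=0$, and $A=a^2$ by~(\ref{tau}). For $q\le1/3$, one has
$\tau_c(q)=-q(1-q)/(1+q)$.
\end{theorem}

\Proof
The two bounds correspond to $A=1$ and $A=q$. For $-1<A\le q$, the law
$\sigma_A=\sigma_{A,0}$ is FID by Theorem~\ref{thmsym}. Let $q<A<1$. If $g_a'$
has a zero in $(1,1/a)$, Proposition~\ref{propcrit} shows that $\sigma_{A'}$
is FID for all $0\le A'\le A$. If not, Lemma~\ref{lemJ} applies to
$J=[-1/a,1/a]$, and $\sigma_A$ is not FID.

Next, let $\tau\le-(1-q)/2$. If $A=1$, the density is of order
$(4-x^2)^{-1/2}$ at $\pm2$. If $A>1$, there are atoms at
$\pm(a+1/a)$~\cite{AW}. In the remaining case $\tau\le-(1-q)$, the last
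coefficient of~(\ref{meixner}) vanishes for some $n\ge2$ or tends to $0$, so
the law is purely atomic. In every case, there is $x_0>0$ such that
$G(\pm x_0+iy)\to\infty$ as $y\downarrow0$. If the law were FID, we would have
$K(G(z))=z$ on $\C^+$. The function $K(1/\zeta)-\zeta$, which maps $\C^+$ into
$\C^-\cup\R$, would then have the two asymptotic values $\pm x_0$ at
$\zeta=0$. This contradicts Lindel\"of's theorem. As the set of FID parameters
is closed, the existence of $\tau_c(q)$ and its bounds follow.

Finally, (\ref{Rsym}) shows that $\sigma_q$ is the $q^2$-Gaussian law.
By~(\ref{series}), its function $g$ satisfies
\begin{equation}\label{theta}
g'(w)=\sum_{k\ge0}(-1)^k(2k+1)q^{k^2}(qw^2)^k .
\end{equation}
For $q\le1/3$ and $1<w<q^{-1/2}$, the terms decrease strictly in absolute
value, so $g'(w)>0$. By Lemma~\ref{lemmono}, $g_a'>0$ on $(1,1/a)$ for all
$q<a^2<1$.
\qed

{\footnotesize
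For example, for $q=1/3$, the law is FID exactly when $\tau\ge-1/6$, while
$\kappa_4\ge0$ only requires $\tau\ge-1/4$. For $q=1/2$, the
sum~(\ref{theta}) is negative for $qw^2$ close to $1$. By continuity, $g_a'$
then vanishes in $(1,1/a)$ for $a^2$ slightly larger than $q$, so that
$\tau_c(1/2)$ is strictly below the upper bound.
\par}

In particular, all the symmetric $q$-Meixner laws with $\tau\ge0$ are FID. As
$q\to1$, their moments converge to those of the classical symmetric Meixner
laws, which are determined by their moments. So the restriction $\tau\ge1$
of~\cite{BH} can be replaced by $\tau\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The PASEP and permutation tableaux}

Consider the PASEP on $n$ sites, with hopping rates $1$ to the right and
$q\in(0,1)$ to the left. Particles enter and leave at rates $\alpha>0$ and
$\gamma\ge0$ on the left, and at rates $\delta\ge0$ and $\beta>0$ on the
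right. Let $Z_n(\xi)$ be its partition function with fugacity $\xi$,
normalized by $Z_0=1$. Let $a\ge c$ be the roots of
\begin{equation}\label{quad}
\alpha s^2-(1-q-\alpha+\gamma)s-\gamma,
\end{equation}
and define $b\ge d$ in the same way from $\beta$ and $\delta$. Then
(see~\cite{USW,CW2}, and~\cite{CKK} for this normalization)
\begin{equation}
Z_n(\xi)=\int\Bigl(\frac{1+\xi+\sqrt\xi\,x}{1-q}\Bigr)^n d\mu(x),
\qquad
\mu=\AW\Bigl(\frac a{\sqrt\xi},b\sqrt\xi,\frac c{\sqrt\xi},d\sqrt\xi\Bigr),
\end{equation}
provided that these four parameters have modulus less than $1$. The law $\mu$
is a symmetric function of them.

\begin{corollary}\label{corPASEP}
The $Z_n(1)$ are the moments of an FID law whenever
\begin{equation}
\frac{1-q}{1+q}+\frac\gamma q\le\alpha\le1-\frac\gamma q,
\qquad
\frac{1-q}{1+q}+\frac\delta q\le\beta\le1-\frac\delta q .
\end{equation}
\end{corollary}

\Proof
Since $ac=-\gamma/\alpha$, we have $c\le0\le a$. The inequalities on $\alpha$
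say that~(\ref{quad}) is nonnegative at $s=q$ and at $s=-q$. So
$-q\le c\le0\le a\le q$, and similarly for $b$ and $d$. Apply
Theorem~\ref{thmAW}.
\qed

For $\alpha=\beta=1$ and $\gamma=\delta=0$, the polynomial $\xi Z_n(\xi)$
enumerates the permutation tableaux of semiperimeter $n+1$, with $\xi$ marking
the rows and $q$ the rank~\cite{CW1}. The nonzero parameters are then
$-q/\sqrt\xi$ and $-q\sqrt\xi$, and Theorem~\ref{thmAW} gives:

\begin{corollary}\label{corPT}
For $q\le\xi\le1/q$, these polynomials $Z_n(\xi)$ are the moments of an FID
law. In particular, all the Hankel determinants
$\det(\kappa_{i+j+2})_{0\le i,j\le n}$ of their free cumulants are
nonnegative.
\end{corollary}

{\footnotesize
For example, at $\xi=1$, the moments $2$, $5+q$, $14+8q+2q^2,\dots$ give
$\kappa_2=1+q$, $\kappa_3=2q(1+q)$ and $\kappa_4=q(1+q)(1+6q+q^2)$, whence
$\kappa_2\kappa_4-\kappa_3^2=q(1+q)^4$.
\par}

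%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix -- Conjectures}

The bounds $1/3$ and $1/11$ were chosen to keep the proofs short. In the
symmetric case, Equation~(\ref{theta}) suggests the exact range.

\begin{conjecture}
One has $\tau_c(q)=-q(1-q)/(1+q)$ if and only if $q\le q_0$, where
$q_0\approx0.36$ is the smallest positive zero of
$\sum_{k\ge0}(-1)^k(2k+1)q^{k^2}$.
\end{conjecture}

At the other end, we expect the $q$-Poisson threshold to approach the
intensity $1/(1-q)$, below which an atom appears.

\begin{conjecture}
The function $(1-q)\lambda_c(q)$ is decreasing, and tends to $1$ as $q\to1$.
\end{conjecture}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}

We collect here the three classifications, for $0<q<1$.

\begin{equation*}
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c||c|c|c|}
\hline
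\text{Law}&\text{FID iff}&\text{Always sufficient}&\text{Also necessary for}\\
\hline\hline
q\text{-Poisson}&\lambda\ge\lambda_c(q)&\lambda\ge\frac1{q(1-q)}&q\le1/11\\
\hline
\text{symmetric }q\text{-Meixner}&\tau\ge\tau_c(q)
  &\tau\ge-\frac{q(1-q)}{1+q}&q\le1/3\\
\hline
q\text{-ultraspherical}&r\le q&r\le q&\text{all }q\\
\hline
\end{array}
\end{equation*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\footnotesize

\bibitem{An} M. Anshelevich,
{\it Partition-dependent stochastic measures and $q$-deformed cumulants},
Doc. Math. {\bf 6} (2001), 343--384.

\bibitem{ABBL} M. Anshelevich, S. T. Belinschi, M. Bo\.zejko, and F. Lehner,
{\it Free infinite divisibility for $q$-Gaussians},
Math. Res. Lett. {\bf 17} (2010), 905--916.

\bibitem{AB} O. Arizmendi and S. T. Belinschi,
{\it Free infinite divisibility for ultrasphericals},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 16} (2013), 1350001.

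\bibitem{AH} O. Arizmendi and T. Hasebe,
{\it On a class of explicit Cauchy-Stieltjes transforms related to monotone
stable and free Poisson laws}, Bernoulli {\bf 19} (2013), 2750--2767.

\bibitem{AW} R. Askey and J. Wilson,
{\it Some basic hypergeometric orthogonal polynomials that generalize Jacobi
polynomials}, Mem. Amer. Math. Soc. {\bf 54} (1985), no. 319.

\bibitem{BNT} O. E. Barndorff-Nielsen and S. Thorbj\o rnsen,
{\it Self-decomposability and L\'evy processes in free probability},
Bernoulli {\bf 8} (2002), 323--366.

\bibitem{BBLS} S. T. Belinschi, M. Bo\.zejko, F. Lehner, and R. Speicher,
{\it The normal distribution is $\boxplus$-infinitely divisible},
Adv. Math. {\bf 226} (2011), 3677--3698.

\bibitem{BP} H. Bercovici and V. Pata,
{\it Stable laws and domains of attraction in free probability theory},
Ann. of Math. {\bf 149} (1999), 1023--1060.

\bibitem{BV} H. Bercovici and D. Voiculescu,
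{\it Free convolution of measures with unbounded support},
Indiana Univ. Math. J. {\bf 42} (1993), 733--773.

\bibitem{BH} M. Bo\.zejko and T. Hasebe,
{\it On free infinite divisibility for classical Meixner distributions},
Probab. Math. Statist. {\bf 33} (2013), 363--375.

\bibitem{BW} W. Bryc and J. Weso\l owski,
{\it Conditional moments of $q$-Meixner processes},
Probab. Theory Related Fields {\bf 131} (2005), 415--441.

\bibitem{CKK} Y. Cho, D. Kim, and J. S. Kim,
{\it Askey-Wilson polynomials with ASEP parameters}, arXiv:2609.24091.

\bibitem{CW1} S. Corteel and L. K. Williams,
{\it Tableaux combinatorics for the asymmetric exclusion process},
Adv. in Appl. Math. {\bf 39} (2007), 293--310.

\bibitem{CW2} S. Corteel and L. K. Williams,
{\it Tableaux combinatorics for the asymmetric exclusion process and
Askey-Wilson polynomials}, Duke Math. J. {\bf 159} (2011), 385--415.

\bibitem{GR} G. Gasper and M. Rahman,
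{\it Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Ha} T. Hasebe,
{\it Free infinite divisibility for beta distributions and related ones},
Electron. J. Probab. {\bf 19} (2014), no. 81.

\bibitem{Le} F. Lehner,
{\it Free cumulants and enumeration of connected partitions},
European J. Combin. {\bf 23} (2002), 1025--1031.

\bibitem{NS} A. Nica and R. Speicher,
{\it Lectures on the combinatorics of free probability},
Cambridge University Press, 2006.

\bibitem{SY} N. Saitoh and H. Yoshida,
{\it The infinite divisibility and orthogonal polynomials with a constant
recursion formula in free probability theory},
Probab. Math. Statist. {\bf 21} (2001), 159--170.

\bibitem{USW} M. Uchiyama, T. Sasamoto, and M. Wadati,
{\it Asymmetric simple exclusion process with open boundaries and Askey-Wilson
polynomials}, J. Phys. A {\bf 37} (2004), 4985--5002.

\bibitem{Voi} D. Voiculescu,
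{\it Addition of certain non-commuting random variables},
J. Funct. Anal. {\bf 66} (1986), 323--346.

\end{thebibliography}

\end{document}
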